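\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Area decreasing maps without a spin assumption]{Spectral Geroch conjecture and area decreasing maps without a spin assumption}
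\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C23, 58J50}
\keywords{scalar curvature, area enlargeability, Llarull's theorem, spectral constant, nonspin manifold}

\begin{abstract}
Let $\Lambda_\gamma(g)$ be the bottom of the spectrum of $-\Delta+\gamma\scal_g$. We prove that if a complete oriented $m$-manifold has an area $\varepsilon$-decreasing map of nonzero degree to the unit sphere, locally constant at infinity, then $\Lambda_{1/4}(g)\le c_m\varepsilon$. No spin structure is needed, so the area version of Llarull's inequality holds on all oriented manifolds up to a dimensional constant. We deduce that $\Lambda_\gamma(g)\le0$ for every complete metric on an area enlargeable manifold, in the optimal range $\gamma>(m-1)/(4m)$, even if the coverings are not spin. The same holds after a connected sum with any oriented manifold. The proof stretches the metric until any number of one-forms with small differentials become short modulo exact forms, and then applies a recent bound for Urysohn width.
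\end{abstract}

\maketitle

\section{Introduction}

Two classical results connect scalar curvature with maps that decrease areas. Gromov and Lawson \cite{GL83} showed that an area enlargeable manifold has no complete metric of positive scalar curvature. Llarull \cite{Lla98} showed that a closed spin $m$-manifold with an area $\varepsilon$-decreasing map of nonzero degree to the unit sphere $\Sph^m$ satisfies $\inf\scal\le m(m-1)\varepsilon$. Both proofs use Dirac operators, and for this reason the definition of area enlargeability asks for spin coverings.

For maps that decrease lengths, the spin hypothesis has been removed. See Cecchini and Schick \cite{CS21} and Bi and Zhu \cite{BZ26} for enlargeability, and Wang, Wang, Xie and Zhu \cite{WWXZ26} for Llarull's theorem. These arguments need a bound on the differential of the map, which a bound on areas does not give. The area version of Llarull's theorem for nonspin manifolds is listed as open in all dimensions at least four in \cite[Remark~1.3]{WWXZ26}. We know of no earlier proof with any constant depending only on $m$.

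For a Riemannian $m$-manifold $(M,g)$, put
\[
\Lambda_\gamma(g)=\inf_{0\ne u\in C_c^\infty(M)}\frac{\int_M(|du|^2+\gamma\scal_gu^2)\,dV_g}{\int_Mu^2\,dV_g},\qquad \gamma_m=\frac{m-1}{4m}.
\]
Liu \cite[Theorem~A]{Liu26} proved that $\Lambda_\gamma(g)\le0$ for all $\gamma>\gamma_m$ when $g$ is complete and $M$ is area enlargeable. We call $M$ \emph{weakly area enlargeable} if it satisfies the same definition with arbitrary coverings in place of spin coverings (Definition~\ref{def:weak}). Our first result is that this suffices.

\begin{mainthm}\label{thm:A}
Let $M$ be a weakly area enlargeable $m$-manifold, $m\ge2$, and $g$ a complete metric on $M$. Then $\Lambda_\gamma(g)\le0$ for every $\gamma>\gamma_m$. This also holds for $\gamma=\gamma_m$ if $\scal_g$ is bounded from below.
\end{mainthm}

The range of $\gamma$ and the extra condition at the endpoint cannot be relaxed, by the metrics on $\T^{m-1}\times\R$ in \cite[Theorem~D]{Liu26}. Theorem~\ref{thm:A} comes from the following inequality for a single metric.

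\begin{mainthm}\label{thm:B}
For every $m\ge2$ there is a constant $c_m$ with the following property. Let $(N,g)$ be a complete oriented $m$-manifold. Let $f:N\to\Sph^m$ be smooth, locally constant at infinity and of nonzero degree, with $\|\Lambda^2df\|\le\varepsilon$. Then
\[
\Lambda_\gamma(g)\le c_m\gamma\,\varepsilon\qquad\text{for every }\gamma\ge\tfrac14 .
\]
In particular, $\inf_N\scal_g\le c_m\varepsilon$.
\end{mainthm}

In the spin sense, the connected sum of an area enlargeable manifold with $M_2$ is area enlargeable exactly when the universal covering of $M_2$ is spin \cite[Theorem~B]{Liu26}. No such restriction appears here.

\begin{maincor}\label{cor:C}
Let $M_1$ be a weakly area enlargeable $m$-manifold and $M_2$ any oriented $m$-manifold. Then the conclusions of Theorem~\ref{thm:A} hold for $M_1\#M_2$.
\end{maincor}

Both summands may be noncompact. For instance, $M_1$ may be $\T^m$, $\T^{m-1}\times\R$, or an oriented complete hyperbolic manifold of finite volume \cite[\S6]{GL83}. For $M_1=\T^m$ this is the spectral Geroch conjecture for all oriented summands and in all dimensions. Chai and Sun \cite[Theorem~1.21]{CS26} proved it for $3\le m\le7$, and Liu \cite[Corollary~C]{Liu26} for summands with spin universal covering.

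Most of the work goes into a deformation theorem. Write $\lambda(g)=4\Lambda_{1/4}(g)$ for the bottom of the spectrum of $L_g=-4\Delta+\scal_g$.

\begin{mainthm}\label{thm:D}
Let $(N,g)$ be a complete $m$-manifold with $\lambda(g)>-\infty$, and let $\varepsilon,r>0$. Let $\alpha_1,\dots,\alpha_K$ be bounded smooth one-forms with $|d\alpha_a|\le\varepsilon$. Then there are a metric $g'\ge g$ and smooth functions $\phi_a$ such that
\[
|\alpha_a+d\phi_a|_{g'}\le r\quad(1\le a\le K),\qquad \lambda(g')\ge\lambda(g)-C\varepsilon^2/r^2,
\]
where $C$ depends only on $m$.
\end{mainthm}

It is essential that $C$ does not depend on $K$. We can then apply the theorem to a fine net of forms pulled back by $f$. In the new metric, $f$ sends short loops to boundaries of real chains of small area. A bound for the Urysohn width then forces $\deg f=0$.

Some natural statements remain unproved. We do not obtain the expected value $c_m=m(m-1)$, nor the inequality of Theorem~\ref{thm:B} for $\gamma_m<\gamma<\frac14$. We also do not exclude, on noncompact weakly area enlargeable manifolds, complete metrics whose scalar curvature is positive but has infimum zero.

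\subsection*{Relation to earlier work}
For $m\ge4$, the proof of Theorem~\ref{thm:B} uses the width theorem of the OpenAI preprints \cite{OAI26b,OAI26c}, stated below as Theorem~\ref{thm:width}. The related preprint \cite{OAI26a} proves that closed oriented manifolds of positive scalar curvature are rationally inessential. These results give no bound on areas.

Deforming a metric to a graph of prescribed mean curvature goes back to Schoen and Yau \cite{SY81}, and the weighted scalar curvature is Perelman's \cite{Per02}. In \cite{OAI26b,OAI26c}, metrics are stretched repeatedly along exact forms, and the loss of curvature is charged to the decreasing trace of a reference metric. We use the same device. Lemmas~\ref{lem:stretch} and~\ref{lem:graph} extend computations found there and in \cite{WZ26} to forms that are not closed. Proposition~\ref{prop:convert} is close in method to the theorem of Wang and Zhu \cite{WZ26} on quadratic decay. Lemma~\ref{lem:weights} is a discrete analogue of the semigroup gradient bounds of Bakry and Ledoux \cite{BL96}. Section~\ref{sec:B} combines Gromov's filling argument \cite{Gro83} with the averaging of Federer and Fleming \cite{FF60}. The new ingredients are Theorem~\ref{thm:D} and its application to area decreasing maps.

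\subsection*{Plan of the paper}
Section~\ref{sec:prelim} contains definitions and the formulas for stretching a metric. Theorem~\ref{thm:D} is proved in Section~\ref{sec:D} and Theorem~\ref{thm:B} in Section~\ref{sec:B}. Section~\ref{sec:A} treats the full range of $\gamma$ and proves Theorem~\ref{thm:A} and Corollary~\ref{cor:C}.

\subsection*{Notation}
Manifolds are smooth, connected, oriented, without boundary and of dimension $m\ge2$. We take $\Delta=\dv\nabla$. The letters $C$ and $c$ denote positive constants that depend only on $m$, unless we say otherwise. We write $L_g\ge V$ if $\int(4|du|^2+\scal_gu^2)\,dV_g\ge\int Vu^2\,dV_g$ for all compactly supported smooth $u$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak area enlargeability and width}
Let $f:N\to\Sph^m$ be smooth and \emph{locally constant at infinity}, meaning that $df$ has compact support. Its degree is $\int_Nf^*\omega$, where $\omega$ is the volume form of total mass one. We write $\|\Lambda^2df\|$ for the operator norm of $df$ on two-vectors.

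\begin{definition}\label{def:weak}
A manifold $M$ is \emph{weakly area enlargeable} if the following holds for every metric on $M$, complete or not, and every $\varepsilon>0$. Some Riemannian covering $\widehat M$ has a smooth map $f:\widehat M\to\Sph^m$ of nonzero degree that is locally constant at infinity and satisfies $\|\Lambda^2df\|\le\varepsilon$.
\end{definition}

Requiring $\widehat M$ to be spin gives \cite[Definition~2.1]{Liu26}. By passing to a component we may always take $\widehat M$ connected.

\begin{theorem}[{\cite[main theorem]{OAI26c}}]\label{thm:width}
For every $m\ge4$ there is a constant $D_m$ such that every complete $m$-manifold $(N,g)$ with $\lambda(g)\ge1$ has a continuous map to a simplicial complex of dimension at most $m-2$ whose fibers all have diameter at most $D_m$.
\end{theorem}

\subsection{Weighted scalar curvature}
For a smooth positive density $\mu=e^{-\varphi}dV_g$, set
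\[
\cS_\mu(g)=\scal_g+2\Delta\varphi-|d\varphi|^2,\quad \Ric_\mu=\Ric+\nabla^2\varphi,\quad \dv_\mu Y=\dv Y-d\varphi(Y).
\]
When we change $g$ we keep $\mu$ fixed, so that $\varphi$ changes and $\dv_\mu$ does not. We will use the Bochner identity for vector fields,
\begin{equation}\label{eq:bochner}
\dv_\mu(\nabla_YX)=\nabla_iY^j\,\nabla_jX^i+Y(\dv_\mu X)+\Ric_\mu(Y,X).
\end{equation}

\begin{lemma}\label{lem:ground}
\emph{(i)} If $g$ is complete, $V$ is smooth and $L_g\ge V$, then $\cS_\mu(g)\ge V$ for some $\mu$.

\emph{(ii)} If $\cS_\mu(g)\ge V+\dv_\mu Z+\frac14|Z|^2$ for some $\mu$ and some vector field $Z$, then $L_g\ge V$.
\end{lemma}

\begin{proof}
We have $L_ge^{-\varphi/2}=\cS_\mu(g)e^{-\varphi/2}$. For (i), take $e^{-\varphi/2}$ to be a first eigenfunction of $L_g-V$ in the closed case, and a positive solution \cite[Theorem~1]{FCS80} otherwise. For (ii), the quadratic form of $L_g$ at $\xi e^{-\varphi/2}$ equals $\int(4|d\xi|^2+\cS_\mu\xi^2)\,d\mu$. Integrate $\xi^2\dv_\mu Z$ by parts.
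\end{proof}

\begin{lemma}\label{lem:variation}
Let $H$ be a symmetric contravariant two-tensor with $|H|\le\frac12$, and let $g'^{-1}=g^{-1}-H$. Then there is a vector field $Z$ with $|Z|\le C|\nabla H|+|H(d\varphi,\cdot)|$ such that
\[
\cS_\mu(g')\ge\cS_\mu(g)-\langle\Ric_\mu(g),H\rangle+\dv_\mu Z-C|\nabla H|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C=\nabla'-\nabla$, so that $|\mathcal C|\le C|\nabla H|$ and $\partial_j(\varphi'-\varphi)=\mathcal C^k_{kj}$. The formula for the Ricci tensor under a change of connection gives
\[
\Ric_\mu(g')_{ij}=\Ric_\mu(g)_{ij}+(\nabla_k-\varphi_k)\,\mathcal C^k_{ij}-\mathcal C^k_{il}\mathcal C^l_{jk}.
\]
Also $\cS_\mu(g)=\tr_g\Ric_\mu(g)+\dv_\mu\nabla\varphi$, and likewise for $g'$. Take the $g'$-trace and put $Z^k=g'^{ij}\mathcal C^k_{ij}+g'^{kj}\varphi'_j-g^{kj}\varphi_j$.
\end{proof}

\subsection{Stretching along a one-form}
A \emph{profile} is a smooth nondecreasing function $\ell:[0,\infty)\to(0,\infty)$ that is constant near $0$ and near $\infty$ and satisfies $\rho^3\ell(\rho)\ell'(\rho)\le1$. Given a profile and a one-form $b$, put $\rho=|b|$, $\ell=\ell(\rho)$ and
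\[
g^b=g+\ell^2\,b\otimes b,\quad W=\sqrt{1+\ell^2\rho^2},\quad X=\frac{\ell\,b^\sharp}{W},\quad \psi=|X|,\quad y=\dv_\mu X .
\]
Then $(g^b)^{-1}=g^{-1}-X\otimes X$, $|b|_{g^b}=\rho/W$ and $\psi^2+W^{-2}=1$.

\begin{lemma}\label{lem:stretch}
Write $\cS_\mu(g^b)=\cS_\mu(g)+2X(y)+G$.
\begin{enumerate}
\item[(i)] $G\ge y^2-C(\ell^2+\rho\ell\ell')|db|^2$.
\item[(ii)] If $\ell^2=\theta$ is constant, then $G\ge y^2+c\theta W^{-4}|\nabla b|^2-C\theta|db|^2$.
\item[(iii)] If $\ell=1$, $db=0$ and $\mu=dV_g$, then $G\ge y^2+|d\log W|_{g^b}^2$ and $G\ge\frac m{m-1}\psi^2y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity it suffices to work where $b\ne0$, since nothing changes on the interior of $\{b=0\}$. Extend $e=e_0=b^\sharp/\rho$ to a local orthonormal frame, with $[e_i,e_j]=\sum_kc_{ij}^ke_k$ and $d_i=\dv_\mu e_i$. The usual frame formula for scalar curvature gives
\[
\cS_\mu(g)=-\sum_i\bigl(2e_i(d_i)+d_i^2\bigr)-\Bigl(\frac14\sum_{i,j,k}(c_{ij}^k)^2+\frac12\sum_{i,j,k}c_{ij}^kc_{ik}^j\Bigr).
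\]
On $e^\perp$, let $J$ be the symmetric part of $\nabla e$ and let $T_{ij}=c_{ij}^0$. Put $\mathsf n=\nabla_ee$ and $q=d\log W$. The terms of the last bracket that contain the index $0$ add up to
\[
\tfrac14|T|^2+|J|^2+|\mathsf n|^2+\sum_{i,j\ge1}c_{i0}^jc_{ij}^0 .
\]
Replacing $e$ by $e/W$ gives an orthonormal frame for $g^b$. This turns $T,J,\mathsf n$ into $WT$, $J/W$, $\mathsf n-q^\perp$. The last sum, the terms without the index $0$, and $d_1,\dots,d_{m-1}$ are unchanged. For a function $u$, put
\[
\mathcal L(u)=2u\,e(\dv_\mu(ue))+(\dv_\mu(ue))^2=u^2(2e(d_0)+d_0^2)+2d_0e(u^2)+e(e(u^2))-e(u)^2 .
\]
Since $\psi^2+W^{-2}=1$, we get $\mathcal L(1)-\mathcal L(1/W)=\mathcal L(\psi)+W^2e(\psi)^2$. As $\mathcal L(\psi)=2X(y)+y^2$,
\[
G=y^2+\psi^2|J|^2+W^2e(\psi)^2+2\langle\mathsf n,q\rangle-|q^\perp|^2-\tfrac14\ell^2\rho^2|T|^2 .
\]

From $b=\rho e^\flat$ we obtain $|T|\le C|db|/\rho$ and $\mathsf n=d^\perp\log\rho+\rho^{-1}db(e,\cdot)$. Moreover $q=\mathsf k\,d\log\rho$, where $\mathsf k=(\ell^2\rho^2+\rho^3\ell\ell')/W^2\in[0,1]$. Hence
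\[
2\langle\mathsf n,q\rangle-|q^\perp|^2\ge\tfrac12\mathsf k\,|d^\perp\log\rho|^2-2\mathsf k\rho^{-2}|db|^2,
\]
and (i) follows. In (ii) we have $\mathsf k=\psi^2=\theta\rho^2/W^2$ and $e(\psi)=\sqrt\theta\,e(\rho)/W^3$. It remains to use $|\nabla b|^2\le C(|d\rho|^2+\rho^2|J|^2+|db|^2)$.

In (iii), $2\langle\mathsf n,q\rangle-|q^\perp|^2\ge|q^\perp|^2$ and $q(e)/W=W\psi\,e(\psi)$, which gives the first bound. Since $y=e(\psi)+\psi\tr J$, the Cauchy--Schwarz inequality gives
\[
\psi^2|J|^2+W^2e(\psi)^2\ge\frac{y^2}{m-\psi^2}\ge\frac{\psi^2y^2}{m-1}.
\]
This proves the second bound.
\end{proof}

\begin{lemma}\label{lem:graph}
Fix a metric $g$, not necessarily complete, a density $\mu$, a profile $\ell$ and a one-form $\alpha$ on $N$. Let $\Psi(x,y)$ be smooth on $N\times\R$ with $\Psi_y>0$. Suppose that $\Psi_y$, $d_x\Psi$ and $\nabla_x^2\Psi$ are bounded locally in $x$, uniformly in $y$. Then there is a smooth function $\phi$ such that $b=\alpha+d\phi$ satisfies
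\[
\phi=\Psi(x,\dv_\mu X).
\]
If $\alpha=0$ and $0\le\Psi(\cdot,0)\le1$, we may take $0\le\phi\le1$.
\end{lemma}

\begin{proof}
We first prove interior estimates for a solution. In this proof constants depend on the local data. We have $\nabla_kX=\mathsf a(\nabla_kb)$, where
\[
\mathsf a=\psi'(\rho)\,e\otimes e+\psi\rho^{-1}(g^{-1}-e\otimes e)>0 .
\]
For large $\rho$, $|\mathsf a|\le C/\rho$ and $|\nabla\mathsf a|\le C|\nabla b|/\rho^2$. Let $0\le\zeta\le1$ be a cutoff function, and consider a maximum point of $\zeta^2\rho$ at which $\rho$ is large. There $|d\rho|\le C\rho/\zeta$ and $\nabla^2\rho\le C\rho\zeta^{-2}g$. Let $P$ be the norm of $\nabla b$ on $e^\perp\times e^\perp$. Since $\nabla_eb=d\rho+d\alpha(e,\cdot)$, we find $|\nabla b|\le P+C\rho/\zeta$ and
\[
\dv_\mu(\nabla_eX)\le\frac C{\zeta^2}+\frac{C|\nabla b|}{\rho\zeta},\qquad \nabla_ie^j\,\nabla_jX^i\ge\frac{cP^2}{\rho^2}-C .
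\]
By \eqref{eq:bochner} with $Y=e$, we get $e(y)\le C/\zeta^2$. Thus $\rho=\alpha(e)+d_x\Psi(e)+\Psi_y\,e(y)\le C/\zeta^2$, and $d\phi$ is locally bounded.

On a small ball around a point $x_0$, the oscillation of $\phi-\Psi(\cdot,y_0)$ is now bounded independently of $y_0$. Fix a smooth $\beta\ge0$ that vanishes at $x_0$ and exceeds this bound on the boundary. Then $\phi-\Psi(\cdot,y_0)-\beta$ has an interior maximum. At that point $y\le C_0$, with $C_0$ independent of $y_0$. For $y_0=C_0$ the maximum is therefore nonpositive, so $y(x_0)\le C_0$. A lower bound follows in the same way. The De Giorgi--Nash and Schauder estimates \cite[Chapters~6 and~13]{GT01} now bound all derivatives of $\phi$ locally.

If $N$ is closed, use the continuity method with data $s\alpha$ and $\Psi-(1-s)\Psi(\cdot,0)$, starting from $\phi=0$ at $s=0$. The linearization $1-\Psi_y\dv_\mu(\mathsf a\,d\,\cdot)$ is invertible. The last assertion is the maximum principle. If $N$ is not closed, embed the members of a compact exhaustion in closed manifolds, extend the data, interpolating between $\Psi$ and $y$, and pass to a limit.
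\end{proof}

\section{Shortening one-forms}\label{sec:D}

Fix a complete manifold $(N,g_*)$ and one-forms $\alpha_1,\dots,\alpha_K$ with $|\alpha_a|\le1$ and $|d\alpha_a|\le1$. We will halve the lengths of these forms at a cost $C$ in $\lambda$. We only ever enlarge the metric, so completeness and the bound on $d\alpha_a$ persist. The excess length is recorded by an auxiliary tensor $h$.

\begin{definition}
We say that $\cP(A,\vartheta,\lambda)$ holds if there are metrics $g\ge g_*$ and $h$, and forms $\beta_a\in\alpha_a+dC^\infty(N)$, such that
\[
\beta_a(v)\le\vartheta|v|_g+|v|_h\quad\text{for all }a\text{ and }v,\qquad L_g\ge\lambda+Ap_g,\quad\text{where }p_g=(\tr_gh)^{1/2}.
\]
\end{definition}

If $g'^{-1}=g^{-1}-H$, then
\begin{equation}\label{eq:trace}
p_{g'}\le p_g-\frac{\langle h,H\rangle}{2p_g}.
\end{equation}
For $H=X\otimes X$, $A'\ge1$ and $\tau_0>0$, it follows that
\begin{equation}\label{eq:pay}
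(A'+2\tau_0^2)\,p_g\ge A'p_{g'}+2\tau_0|X|_h .
\end{equation}
The main step is to increase $A$ at a summable cost. Put $C_1=2048\sqrt m$.

\begin{proposition}\label{prop:step}
For $A_1\ge C_1$ there is $s_0=s_0(m,K,A_1)>0$ such that, for $A\in[A_1,2A_1]$, $\vartheta\in[\frac1{32},\frac1{16}]$ and $0<s\le s_0$,
\[
\cP(A,\vartheta,\lambda)\ \Longrightarrow\ \cP\bigl(A+s,\ \vartheta+CsA_1^{-7/6},\ \lambda-CsA_1^{-3/2}\bigr).
\]
\end{proposition}

The idea is as follows. If $\Ric_\mu$ were bounded below by a multiple of $Ah/p_g$, smoothing the $\beta_a$ for a time comparable to $1/A$ would remove most of their excess length, by the Bochner formula. There is no such bound. However, by Lemma~\ref{lem:variation}, a negative Ricci term in the Bochner formula can be converted into scalar curvature by stretching the metric. The smoothing itself is done with Lemma~\ref{lem:graph}, which controls the sets where derivatives are large.

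The proof occupies the next three subsections. Let $g,h,\beta_a$ be given, and choose $\mu$ with $\cS_\mu(g)\ge\lambda+Ap_g$. Put
\[
t=C_1/A_1\le1,\qquad \delta=t^{1/6}.
\]
Constants $C'$ may depend on $m,K,t$. Constants $C''$ may also depend on an integer $n=n(m,K,t)$ chosen below. None of them depends on $s,A,\vartheta$ or the data, and $s$ is chosen last. Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\subsection{Auxiliary stretchings}
We perform finitely many stretchings $g_j=(g_{j-1})^{b_j}$, starting from $g_0=g$, with constant profiles $\sqrt{\theta_j}$. Write $\dv_\mu X_j=\sqrt{\theta_j}\,\eta_j$ and
\[
\Gamma_j=\eta_j^2+\rho_j^2/W_j+W_j^{-4}|\nabla b_j|^2,
\]
where all quantities refer to $g_{j-1}$.

The first $K$ stretchings have $\theta_a=\theta=st^3/(4K)$. Lemma~\ref{lem:graph} with $\Psi=ty/\sqrt\theta$ gives $b_a=\beta_a+t\,d\eta_a$. For this step,
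\[
2X_a(y)=\frac{2\sqrt\theta}t(b_a-\beta_a)(X_a)\ge\frac{\theta\rho_a^2}{W_a}-\frac\theta t-\frac{2\sqrt\theta}t|X_a|_h .
\]
Apply Lemma~\ref{lem:stretch}(ii) and \eqref{eq:pay} with $\tau_0=\sqrt\theta/t$. The coefficient $A$ drops by $2K\theta/t^2\le s/2$ in total. With $\Gamma'=1+\sum_{a\le K}\Gamma_a$ and some $c_1=c_1(m,K,t)\in(0,1]$, we obtain
\[
\cS_\mu(g_K)\ge\lambda+(A-s/2)p_{g_K}+2c_1s\Gamma'-Cst^2 .
\]

Next we choose weights that select the longest of the $b_a$. Let $\Phi_*$ be a fixed smooth convex function with $\Phi_*=0$ on $(-\infty,0]$ and $\Phi_*'=1$ on $[1,\infty)$. Put $\Phi(\rho)=\delta\,\Phi_*((|\rho|-\vartheta)/\delta)$. For $\rho\ge0$,
\[
0\le\Phi'\le1,\qquad \Phi''\le C/\delta,\qquad \rho-\vartheta-\delta\le\Phi(\rho)\le\Phi'(\rho)(\rho-\vartheta).
\]
Let $C_2$ be a dimensional constant, fixed in Lemma~\ref{lem:excess}. Put $R_1=32\sqrt m/c_1$, $\varkappa=t^2/\log(K+1)$ and
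\[
z_a=\Phi(\rho_a)-C_2\delta,\qquad \chi_1=\prod_{a\le K}\chi_0(\rho_a/R_1),\qquad w_a^0=\frac{\chi_1e^{z_a/\varkappa}}{1+\sum_{a'}e^{z_{a'}/\varkappa}} .
\]
Then $w_a^0\ge0$ and $\sum_aw_a^0\le1$. For small $s$ we have $W_a\le2$ on $\supp\chi_1$, and so
\begin{equation}\label{eq:w0}
\sum_aw_a^0z_a\ge\chi_1\bigl(\max_az_a\bigr)_+-t^2,\qquad |dw_a^0|^2_{g_K}\le C'\Gamma' .
\end{equation}

The remaining $nK$ stretchings smooth these weights. Put $\tau=t/n$. For $k=1,\dots,n$ in turn, and for each $a$, apply Lemma~\ref{lem:graph} in the current metric with
\[
\alpha=0,\qquad \theta_j=2^{-k}\sigma s,\qquad \Psi=w_a^{k-1}+\tau y/\sqrt{\theta_j}.
\]
Call the solution $w_a^k$. Then $0\le w_a^k\le1$, $b_j=dw_a^k$, $\eta_j=(w_a^k-w_a^{k-1})/\tau$ and
\[
2X_j(y)\ge\frac{\theta_j}\tau\Bigl(\frac{\rho_j^2}{W_j}-|dw_a^{k-1}|^2\Bigr).
\]
For $k\ge2$, the negative term is at most half of the positive term from the step that produced $w_a^{k-1}$. For $k=1$, the negative terms add up to at most $c_1s\Gamma'/2$ if $\sigma=\sigma(m,K,t,n)$ is small, by \eqref{eq:w0}. Let $\bar g$ be the last metric, and put $\bar p=p_{\bar g}$ and $\Gamma=1+\sum_j\Gamma_j$. For some $c_2=c_2(m,K,t,n)>0$,
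\begin{equation}\label{eq:reserve}
\cS_\mu(\bar g)\ge\lambda+(A-s/2)\bar p+c_1s\Gamma'+c_2s\Gamma-Cst^2 .
\end{equation}

\subsection{Bochner inequalities}
From now on norms and derivatives refer to $\bar g$, except in the quantities already defined, and $\mu=e^{-\bar\varphi}dV_{\bar g}$. We have $|b_j|\le\rho_j/W_j\le\sqrt{\Gamma_j}$ everywhere. For $R\ge2$, put
\[
B^2=1+\sum_j\rho_j^2,\qquad \chi_R=\chi_0(\log B/\log R),\qquad U_R=\{B\le R^2\}.
\]
The symbol $O(\cdot)$ denotes a bound on $U_R$, valid for small $s$, with a constant depending on $m,K,t,n,R$. If $s$ is small in terms of $R$, then $\Gamma\ge R^2/2$ wherever $B\ge R$.

On $U_R$ the metrics $g_j$ differ by $O(s)$, and their connections by $O(s\sqrt\Gamma)$. Hence, on $U_R$ and for small $s$,
\begin{equation}\label{eq:local}
B+|\nabla b_j|+|\eta_j|\le C''\sqrt\Gamma,\qquad |d\chi_R|\le\frac{C''\sqrt\Gamma}{B\log R},\qquad \dv_\mu b_j^\sharp=\eta_j+O(s\sqrt\Gamma).
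\end{equation}
To check the last formula, take the divergence of
\[
b_j^\sharp=\theta_j^{-1/2}W_jX_j-\sum_{i\ge j}b_j(X_i)X_i,
\]
and use $X_i=O(\sqrt s)$, $\nabla X_i=O(\sqrt{s\Gamma})$ and $\dv_\mu X_i=\sqrt{\theta_i}\,\eta_i$. It also follows that $\langle b_j,d\bar\varphi\rangle=\dv b_j^\sharp-\dv_\mu b_j^\sharp=O(\sqrt\Gamma)$.

Put $Q=A_1h/(4\bar p)$. The following relation collects the terms that we can absorb at the end.

\begin{definition}\label{def:prec}
For functions $P_1,P_2$ arising from this construction, write $P_1\preceq P_2$ if the following holds for every $\kappa>0$ and all sufficiently large $R$. For all sufficiently small $s$ there are a smooth symmetric contravariant tensor $H\ge0$ and a smooth vector field $Z$ such that, on $N$,
\begin{gather*}
\chi_R(P_1-P_2)\le\kappa\Gamma+\langle Q-\Ric_\mu(\bar g),H\rangle+\dv_\mu Z,\\
|H|\le C_*,\qquad |\nabla H|+|H(d\bar\varphi,\cdot)|+|Z|\le C_*\sqrt\Gamma .
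\end{gather*}
The threshold for $R$ may depend only on $m,K,t,n,\kappa$. The constant $C_*$ and the threshold for $s$ may also depend on $R$.
\end{definition}

This relation is transitive and is implied by $\le$. It is preserved by sums and by multiplication with constants $C''$. Every term $O(s\Gamma)$ is $\preceq0$.

For $I\subset\{1,\dots,K\}$ put $w_I^k=\sum_{a\in I}w_a^k$, and put $w^k=\sum_aw_a^k$.

\begin{lemma}\label{lem:rules}
Let $(b,\eta)$ be either $(b_a,\eta_a)$ with $a\le K$, or $(dw_I^k,(w_I^k-w_I^{k-1})/\tau)$ with $k\ge1$.
\begin{enumerate}
\item[(i)] If $\omega$ is smooth and $|\omega|\le C''B$, then $\pm(\langle d\omega,b\rangle+\omega\eta)\preceq0$.
\item[(ii)] Let $\Theta$ be $\Phi$, or $\sqrt{\rho^2+\varkappa_0^2}$ with $\varkappa_0=\varkappa_0(m,K,t,n)>0$. Put $V=\Theta'(|b|)\,b^\sharp/|b|$. If $0\le\pi\le C''$ is smooth and $d\pi=O(\sqrt\Gamma)$, then
\[
\langle d\pi,d\Theta(|b|)\rangle+\pi\bigl(V(\eta)+Q(V,b^\sharp)\bigr)\preceq|db||d\pi|+C\pi|db|^2\sup\Theta'' .
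\]
\item[(iii)] $w^k\preceq w^0$. Moreover, $P\preceq0$ if $P=O(\sqrt\Gamma)$ for each $R$ and $P\le0$ wherever $w^1,\dots,w^n\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $H=0$ and $Z=\pm\chi_R\,\omega b^\sharp$. By \eqref{eq:local}, the error is at most $C''\Gamma/\log R+O(s\Gamma)$.

(ii) Put $Y=\chi_R\pi V$, $H=Y\otimes b^\sharp$ and $Z=\nabla_Yb^\sharp-(\dv_\mu b^\sharp-\eta)Y$. Since $Y$ is a nonnegative multiple of $b^\sharp$, these satisfy the conditions of Definition~\ref{def:prec}, and $\dv_\mu Y=O(\sqrt\Gamma)$. By \eqref{eq:bochner} and \eqref{eq:local},
\[
\dv_\mu Z=\nabla_iY^j\,\nabla_jb^i+Y(\eta)+\langle\Ric_\mu,H\rangle+O(s\Gamma).
\]
The term containing $d\chi_R$ is at most $C''\Gamma/\log R$ in absolute value. Write $\nabla_jb_i=\nabla_ib_j+(db)_{ji}$, and let $\Theta^{jk}$ be the Hessian of $b\mapsto\Theta(|b|)$. Its eigenvalues lie in $[0,\sup\Theta'']$. The rest of $\nabla_iY^j\nabla_jb^i$ is $\chi_R$ times
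\[
\langle d\pi,d\Theta(|b|)\rangle+db(V,\nabla\pi)+\pi\sum_i\Theta^{jk}\,\nabla_ib_k\bigl(\nabla_ib_j+(db)_{ji}\bigr).
\]
Completing the square in the last term proves (ii).

(iii) Let $\Upsilon$ be a fixed smooth convex function. By (i) with $\omega=\Upsilon'(w^k)$, and by convexity, $\Upsilon(w^k)\preceq\Upsilon(w^{k-1})$. The choice $\Upsilon(u)=u$ gives the first claim. Now take $\Upsilon$ with $\Upsilon=0$ on $(-\infty,1]$ and $\Upsilon(2)=1$. As $w^0\le1$, the indicator function $\mathbf 1$ of $\{\max_kw^k\ge2\}$ satisfies $\mathbf 1\preceq0$. Given $\kappa$ and $R$, there is a constant $C_\sharp$ with $\chi_RP\le\frac\kappa2\Gamma+C_\sharp\chi_{R'}\mathbf 1$ for every $R'\ge R^2$. Apply $\mathbf 1\preceq0$ with $\kappa/(2C_\sharp)$ and a large $R'$.
\end{proof}

By (iii), we may assume $w^k\le2$ when we estimate terms of size $O(\sqrt\Gamma)$. The next lemma is the reason why $K$ does not enter the final constant.

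\begin{lemma}\label{lem:weights}
Put $\nu=t^{1/3}$ and $\Xi=w^0/\nu+\nu^3$. For $1\le k\le n$,
\[
\sum_a|dw_a^k|\preceq\frac{C\Xi+C'\sqrt\tau\,\Gamma'}{\sqrt{k\tau}} .
\]
\end{lemma}

\begin{proof}
Let $\Upsilon(u)=-\nu\sqrt{u+\nu^4}$. For $0\le u\le2$ we have $|\Upsilon(u)|+1/\Upsilon''(u)\le C(u/\nu+\nu^3)$. So Lemma~\ref{lem:rules}(iii) gives
\begin{equation}\label{eq:ups}
\max_I\bigl(|\Upsilon(w_I^k)|+1/\Upsilon''(w_I^k)\bigr)\preceq C\Xi\qquad(0\le k\le n).
\end{equation}
Put $r_k=\sqrt{(k+1)\tau}$, $\varkappa_0=\nu^3/(K(n+1))$, $\Theta(\rho)=\sqrt{\rho^2+\varkappa_0^2}$ and
\[
D_I^k=r_k\Theta(|dw_I^k|)+\Upsilon(w_I^k),\qquad D^k=\max_ID_I^k .
\]
Fix $k\ge1$. Let $\pi_I$ be proportional to $\exp(D_I^k/\varkappa_0)$, with $\sum_I\pi_I=1$. Then
\[
\sum_I\langle d\pi_I,dD_I^k\rangle\ge0,\qquad \sum_I\pi_ID_I^k\ge D^k-K\varkappa_0 .
\]
For $b=dw_I^k$, add $\tau r_k$ times Lemma~\ref{lem:rules}(ii) with $\pi=\pi_I$ to $\tau$ times Lemma~\ref{lem:rules}(i) with $\omega=\pi_I\Upsilon'(w_I^k)$. Sum over $I$, and discard the nonnegative terms containing $Q$ and $d\pi_I$. Convexity of $\Theta$ and $\Upsilon$ gives
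\[
\sum_I\pi_I\bigl(D_I^k+\tau\Upsilon''(w_I^k)|dw_I^k|^2\bigr)\preceq\sum_I\pi_I\Bigl(\frac{r_k}{r_{k-1}}D_I^{k-1}+\Bigl(\frac{r_k}{r_{k-1}}-1\Bigr)|\Upsilon(w_I^{k-1})|\Bigr).
\]
Here $r_k/r_{k-1}\le1+\frac1{k+1}$. Since $\Upsilon\le0$ and $r_k\le\sqrt2$, we also have
\[
(k+1)\tau\Upsilon''|dw_I^k|^2\ge2r_k|dw_I^k|-1/\Upsilon''\ge2D_I^k-3\varkappa_0-1/\Upsilon'' .
\]
Together with \eqref{eq:ups}, this yields
\[
\Bigl(1+\frac2{k+1}\Bigr)D^k\preceq\frac{r_k}{r_{k-1}}D^{k-1}+\frac{C\Xi}{k+1}.
\]
By \eqref{eq:w0}, $D^0\le\Xi+C'\sqrt\tau\,\Gamma'$. Induction gives $D^k\preceq C\Xi+C'\sqrt\tau\,\Gamma'$ with constants independent of $k$. By \eqref{eq:ups}, a bound of the same form holds for $r_k\max_I|dw_I^k|$.

Finally, separate the indices $a$ by the sign of each of the $m$ components of $dw_a^k$ in an orthonormal frame. This shows that $\sum_a|dw_a^k|\le2m\max_I|dw_I^k|$.
\end{proof}

Put $\Phi_a=\Phi(|b_a|)$ and $E=(\max_a\Phi_a-C_2\delta)_+$.

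\begin{lemma}\label{lem:excess}
For suitable $C_2=C_2(m)$ and $n=n(m,K,t)$,
\[
2\sqrt m\,E\preceq\tfrac12\bar p+c_1\Gamma'+Ct^{3/2}.
\]
\end{lemma}

\begin{proof}
Take $b=b_a$ and $\Theta=\Phi$, so that $V=\Phi'e$ with $|e|=1$. Where $\Phi'\ne0$ we have $|b_a|\ge\frac1{32}$. Since $t\,d\eta_a=b_a-\beta_a$ and $\beta_a(e)\le\vartheta+|e|_h$,
\[
tV(\eta_a)+tQ(V,b_a^\sharp)\ge\Phi_a-\Phi'\Bigl(|e|_h-\frac{C_1|e|_h^2}{128\,\bar p}\Bigr)\ge\Phi_a-\frac{32\,\bar p}{C_1}.
\]
Apply Lemma~\ref{lem:rules}(ii) with $\pi=\chi_0(w^k/2)w_a^k$ and sum over $a$. These weights add up to at most $4$. In the terms without $\bar p$, Lemma~\ref{lem:rules}(iii) lets us replace them by $w_a^k$. With $E_k=\sum_aw_a^k\Phi_a$, we get
\[
t\sum_a\langle dw_a^k,d\Phi_a\rangle+E_k\preceq t\sum_a|dw_a^k|+\frac{Ctw^0}\delta+\frac{128\,\bar p}{C_1}.
\]
By Lemma~\ref{lem:rules}(i) with $b=dw_a^k$ and $\omega=\Phi_a$, the first term may be replaced by $n(E_{k-1}-E_k)$. Using Lemma~\ref{lem:weights}, we obtain
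\[
E_{k-1}\preceq\Bigl(1-\frac1n\Bigr)E_k+\frac1n\Bigl(\frac{t\,(C\Xi+C'\sqrt\tau\,\Gamma')}{\sqrt{k\tau}}+\frac{Ctw^0}\delta+\frac{128\,\bar p}{C_1}\Bigr).
\]
Now $(1-\frac1n)^n\le\frac38$ and $\frac tn\sum_k(k\tau)^{-1/2}\le2\sqrt t$. Also $\sqrt t\,\Xi=\delta w^0+t^{3/2}$ and $t/\delta\le\delta$. Therefore
\[
E_0\preceq\tfrac38E_n+C_3\delta w^0+Ct^{3/2}+C'\sqrt\tau\,\Gamma'+128\,\bar p/C_1,
\]
where $C_3$ depends only on $m$ and not on the choice of $C_2$. Set $C_2=2C_3$.

By Lemma~\ref{lem:rules}(iii), $E_n\le w^n(E+C_2\delta)\preceq2E+C_2\delta w^0$. Since $\Phi(\rho_a)=\Phi_a+O(s)$, the first inequality of \eqref{eq:w0} gives $\chi_1E+C_2\delta w^0-t^2\preceq E_0$. Where $\chi_1\ne1$ we have $\Gamma'\ge R_1^2/2$, so $(1-\chi_1)E\le(1-\chi_1)\sqrt{\Gamma'}\le2\Gamma'/R_1$. Combining these estimates, we find
\[
\tfrac14E\preceq Ct^{3/2}+(C'\sqrt\tau+2/R_1)\Gamma'+128\,\bar p/C_1 .
\]
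Multiply by $8\sqrt m$, recall the values of $C_1$ and $R_1$, and choose $n$ so large that $8\sqrt m\,C'\sqrt\tau\le c_1/2$.
\end{proof}

\subsection{Completion of the step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Use Lemma~\ref{lem:excess} with $\kappa=c_2/4$. Since $E\le\sqrt\Gamma$, we may fix $R$ so large that $2\sqrt m(1-\chi_R)E\le c_2\Gamma/4$. We obtain $H$ and $Z$ with
\[
2\sqrt m\,E\le\tfrac12\bar p+c_1\Gamma'+Ct^{3/2}+\tfrac12c_2\Gamma+\langle Q-\Ric_\mu,H\rangle+\dv_\mu Z .
\]
Define $g'\ge\bar g$ by $g'^{-1}=\bar g^{-1}-sH$. By \eqref{eq:trace}, $(A-s)(\bar p-p_{g'})\ge s\langle Q,H\rangle$. Lemma~\ref{lem:variation} and \eqref{eq:reserve} now give
\[
\cS_\mu(g')\ge\lambda+(A-s)p_{g'}+2s\sqrt m\,E-Cst^{3/2}+\bigl(\tfrac12c_2s-C_*s^2\bigr)\Gamma+s\dv_\mu Z',
\]
where $|Z'|\le C_*\sqrt\Gamma$ and $C_*$ depends only on $m,K,t$. Choose a smooth function $\tilde E$ with $E<\tilde E<E+t^{3/2}$. For small $s$, Lemma~\ref{lem:ground}(ii) shows that
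\[
L_{g'}\ge\lambda-Cst^{3/2}+(A-s)p_{g'}+2s\sqrt m\,\tilde E .
\]

We have $|b_a|_{g'}\le\vartheta+(C_2+1)\delta+\tilde E$. Put $h_1=(A-s)^2h$, $h_2=(2s\tilde E)^2g'$, $P_i=(\tr_{g'}h_i)^{1/2}$ and
\[
\beta_a'=\frac{(A-s)\beta_a+2s\,b_a}{A+s},\qquad h'=\frac{P_1+P_2}{(A+s)^2}\Bigl(\frac{h_1}{P_1}+\frac{h_2}{P_2}\Bigr).
\]
By the Cauchy--Schwarz inequality, $|v|_{h_1}+|v|_{h_2}\le(A+s)|v|_{h'}$. Hence
\[
\beta_a'(v)\le(\vartheta+Cs\delta/A)|v|_{g'}+|v|_{h'} .
\]
Moreover $(A+s)(\tr_{g'}h')^{1/2}=P_1+P_2=(A-s)p_{g'}+2s\sqrt m\,\tilde E$. Thus $g',h',\beta_a'$ have the required properties.
\end{proof}

\subsection{Removing the excess}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We first treat the normalized forms fixed at the start of this section. Taking $h=g_*$ shows that $\cP(A_0,\frac1{32},\lambda(g_*)-A_0\sqrt m)$ holds for every $A_0$. By Proposition~\ref{prop:step}, we can pass from $A_1$ to $2A_1$ in finitely many steps. This raises $\vartheta$ by at most $CA_1^{-1/6}$ and lowers $\lambda$ by at most $CA_1^{-1/2}$. Both costs are summable over $A_1=2^iA_0$. With $A_0$ a large dimensional constant, we conclude that $\cP(A,\frac1{16},\lambda(g_*)-C)$ holds for arbitrarily large $A$.

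Let $\zeta$ be a smooth nondecreasing function with $\zeta=0$ on $[0,\frac18]$, $\zeta=1$ on $[\frac14,\infty)$ and $\zeta'\le16$. Then $\ell=(K^{-2}+4\zeta^2)^{1/2}$ is a profile, and $\rho/W\le\frac12$ for all $\rho$. Choose $\mu$ by Lemma~\ref{lem:ground}(i). For $a=1,\dots,K$ in turn, stretch along the form $b=\beta_a+d\phi$ given by Lemma~\ref{lem:graph} with this profile and $\Psi=y/\tau_0$. We have $\psi\le1/K$ for $\rho\le\frac18$ and $\psi\ge\zeta/5$ for $\rho\ge\frac18$. So
\[
2X(y)\ge2\tau_0\psi\bigl(\rho-\tfrac1{16}\bigr)-2\tau_0|X|_h\ge\frac{\tau_0\zeta}{40}-\frac{\tau_0}K-2\tau_0|X|_h .
\]
The error in Lemma~\ref{lem:stretch}(i) is at most $C(K^{-2}+\zeta)$. If $\tau_0$ is a large dimensional constant, each stretching therefore lowers $\cS_\mu$ by at most $C/K+2\tau_0|X|_h$. By \eqref{eq:pay}, the terms $2\tau_0|X|_h$ are absorbed if $A\ge1+2K\tau_0^2$. In the resulting metric $g'$ all the new forms have length at most $\frac12$, and $\lambda(g')\ge\lambda(g_*)-C$.

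Now suppose that $|\alpha_a|_g\le2r'$ and $|d\alpha_a|_g\le\varepsilon$. Apply what we have proved to the metric $(\varepsilon/2r')^2g$ and the forms $\varepsilon(2r')^{-2}\alpha_a$. After scaling back, the lengths are at most $r'$ and $\lambda$ has dropped by at most $C\varepsilon^2/r'^2$. Use this for $r'=2^jr,2^{j-1}r,\dots,r$, with $j$ large, and sum the geometric series.
\end{proof}

\section{Area decreasing maps}\label{sec:B}

For a current $T$ on $\Sph^m$, let $\mathbf M(T)$ be its mass, and let
\[
\mathbf F(T)=\sup\{T(\omega):|\omega|\le1,\ |d\omega|\le1\}
\]
be its real flat norm. Then $\mathbf F(\partial T)\le\mathbf F(T)\le\mathbf M(T)$. By a \emph{chain} we mean a Lipschitz chain with integer coefficients, regarded as a current. The next lemma gives integer fillings with control of the real flat norm.

\begin{lemma}\label{lem:fill}
Let $2\le k\le m$, and let $z$ be a $(k-1)$-chain in $\Sph^m$ with $\partial z=0$. Then $z=\partial I$ for a chain $I$ with $\mathbf F(I)\le C\mathbf F(z)$.
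\end{lemma}

\begin{proof}
By Hodge theory, an exact $k$-form $d\beta$ has a primitive bounded by $C\|d\beta\|_\infty$. This primitive differs from $\beta$ by an exact form, so $|z(\beta)|\le C\mathbf F(z)\|d\beta\|_\infty$. The Hahn--Banach theorem gives a real current $\Sigma$ with $\partial\Sigma=z$ and $\mathbf M(\Sigma)\le C\mathbf F(z)$.

For $o\in\Sph^m$, let $\mathcal K_o$ be the geodesic cone with vertex $-o$. If $T$ is a $j$-current of finite mass supported away from $o$, then
\[
\mathbf M(\mathcal K_oT)\le C\int d(x,o)^{-j}\,d\|T\|(x).
\]
For $o\notin\supp z$, which holds for almost every $o$, the chain $\mathcal K_oz$ has boundary $z$.

Suppose that $k<m$. Averaging over $o$, we find $o\notin\supp z$ with $\int d(x,o)^{-k}\,d\|\Sigma\|\le C\mathbf M(\Sigma)$. Let $\zeta$ be a cutoff function that vanishes on $B_\rho(o)$, equals $1$ outside $B_{2\rho}(o)$, and has $|d\zeta|\le C/\rho$. For small $\rho$, the homotopy formula gives
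\[
\mathcal K_oz=\zeta\Sigma-\partial\mathcal K_o(\zeta\Sigma)+\mathcal K_o(\Sigma\llcorner d\zeta).
\]
Each of the three terms has flat norm at most $C\mathbf M(\Sigma)$, so we take $I=\mathcal K_oz$.

If $k=m$, then $\Sigma=\mathcal K_oz+u[\Sph^m]$ for some real $u$, by the constancy theorem. Let $j$ be an integer nearest to $u$. The multiplicity of $\Sigma$ is at least $|u-j|$ in absolute value almost everywhere. Hence $I=\mathcal K_oz+j[\Sph^m]$ has mass at most $2\mathbf M(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Oriented manifolds of dimension at most three are spin, and for spin manifolds the statement is \cite[Proposition~3.1]{Liu26}. So let $m\ge4$. Since $\Lambda_\gamma(g)\le\gamma\lambda(g)$ for $\gamma\ge\frac14$, we need to show that $\lambda(g)\le c_m\varepsilon$. After scaling, it suffices to show that $\deg f=0$ if $\lambda(g)=2$ and $\varepsilon$ is smaller than a dimensional constant. Let $r=r(m)>0$ be small, to be fixed below.

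The coclosed one-forms $\beta$ on $\Sph^m$ with $|d\beta|\le1$ are bounded in $W^{1,q}$ for every finite $q$, so they form a precompact set in $C^0$. As $df$ is bounded, there are finitely many such forms whose pullbacks are $r$-dense, in the supremum norm, among the pullbacks of all of them. Apply Theorem~\ref{thm:D} to these pullbacks, whose differentials are bounded by $\varepsilon$. If $C\varepsilon^2\le r^2$, we obtain a complete metric $g'\ge g$ with $\lambda(g')\ge1$. Every one-form on $\Sph^m$ is coclosed modulo an exact form. Hence every Lipschitz loop $\ell$ in $N$ satisfies
\begin{equation}\label{eq:loops}
\mathbf F(f_*\ell)\le2r\,\operatorname{length}_{g'}(\ell).
\end{equation}

From now on distances refer to $g'$. Put $D=2D_m+2$, and choose a compact smooth domain $\Omega$ that contains the $3D$-neighborhood of $\supp df$. By Theorem~\ref{thm:width} and compactness, $\Omega$ has a finite open cover $\{U_i\}$ of multiplicity at most $m-1$ by sets of diameter at most $D/2$. Triangulate $\Omega$ so finely that every closed star lies in some $U_i$, every edge has length at most $D$, and $\mathbf M(f_*\sigma)\le r$ for every simplex $\sigma$ of dimension at least two. Let $\mathcal R$ be the simplicial complex on the same vertices whose simplices are the subsets of diameter at most $D$. It contains the triangulation.

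We define a chain map $\mathcal I$ from the $(m+1)$-skeleton of $\mathcal R$ to the chains of $\Sph^m$. On simplices of the triangulation, let $\mathcal I=f_*$. On any other edge, let $\mathcal I$ be the image under $f$ of a minimizing geodesic between its ends. On the other simplices $\sigma$ of dimensions $2,\dots,m$, define $\mathcal I(\sigma)$ inductively by applying Lemma~\ref{lem:fill} to $\mathcal I(\partial\sigma)$. By \eqref{eq:loops} and induction,
\[
\mathbf F(\mathcal I(\sigma))\le Cr\qquad(2\le\dim\sigma\le m).
\]
If $\dim\sigma=m+1$, then $\mathcal I(\partial\sigma)$ is an integer multiple of $[\Sph^m]$ of flat norm at most $Cr$. We fix $r$ so small that this multiple must be zero, and put $\mathcal I(\sigma)=0$. Note that $\mathcal I$ vanishes on all simplices of positive dimension whose vertices lie within distance $D$ of $\partial\Omega$, because their edges avoid $\supp df$.

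Choose a vertex $v_i$ in each $U_i$ that contains one. For each vertex $v$, choose $i$ such that $U_i$ contains the closed star of $v$, and put $\varpi(v)=v_i$. For a simplex $\sigma$ of the triangulation, $\varpi(\sigma)$ has at most $m-1$ elements and $\sigma\cup\varpi(\sigma)$ is a simplex of $\mathcal R$. Thus $\varpi_*[\Omega]=0$, and the prism operator $\Pi$ between $\varpi$ and the inclusion gives
\[
[\Omega]=\partial\Pi[\Omega]+\Pi[\partial\Omega]\quad\text{in }\mathcal R .
\]
The map $\mathcal I$ vanishes on both terms on the right, and $\mathcal I[\Omega]=f_*[\Omega]=\deg(f)[\Sph^m]$. Hence $\deg f=0$.
\end{proof}

\section{The full spectral range and connected sums}\label{sec:A}

Weak area enlargeability refers to all metrics on a manifold. We may therefore change the metric in order to reach $\gamma=\frac14$. This is the only place where the threshold $\gamma_m$ enters.

\begin{proposition}\label{prop:convert}
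If $M$ has a complete metric $g$ with $\Lambda_\gamma(g)>0$ for some $\gamma>\gamma_m$, then it has a complete metric $\tilde g$ and a density $\tilde\mu$ with $\cS_{\tilde\mu}(\tilde g)\ge1$.
\end{proposition}

\begin{proof}
Scale $g$ so that $\Lambda_\gamma(g)=\gamma$. As in Lemma~\ref{lem:ground}, there is a positive solution of $-\Delta u+\gamma\scal_gu=\gamma u$. Write $u=e^{-2\gamma\varphi}$, so that $\scal_g+2\Delta\varphi-4\gamma|d\varphi|^2=1$. Put $v=e^{\varphi/(m-1)}$ and $\hat g=v^{-2}g$. The conformal change formula gives
\[
\scal_{\hat g}=v^2+c_0|d\log v|_{\hat g}^2,\qquad c_0=(m-1)^2\Bigl(4\gamma-\frac{m-2}{m-1}\Bigr).
\]
The condition $\gamma>\gamma_m$ is equivalent to $c_0>\frac{m-1}m$. Choose $\sigma\in(0,1)$ with $(1-\sigma)\frac m{m-1}c_0\ge1$.

Let $r:M\to[0,\infty)$ be smooth and proper, with $|dr|_g\le\sigma/4$. Choose a smooth function $\omega$ on $\R$ such that $4e^{2\omega(z)}\le v(x)^2$ whenever $|z-r(x)|\le\pi/2$. Then choose a smooth function $\xi$ on $\R$ with
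\[
\xi'\ge e^{-\omega}\bigl(1+\sqrt{m+1/\sigma}\,|\omega'|\bigr).
\]
Apply Lemma~\ref{lem:graph} to $\hat g$, with $\mu=dV_{\hat g}$, $\ell=1$, $\alpha=0$ and $\Psi(x,y)=\xi(r+\arctan(y/v))$. The solution is $\phi=\xi(z)$, where $z=r+\arctan(y/v)$ is a smooth proper function on $M$. Since $X(z)\ge0$ and $y=v\tan(z-r)$,
\[
2X(y)\ge-2\psi|y|\,|d\log v|_{\hat g}-\tfrac12\sigma(v^2+y^2).
\]
In Lemma~\ref{lem:stretch}(iii), apply the second bound to $(1-\sigma)G$ and the first to $\sigma G$. By the choice of $\sigma$, the metric $g'=\hat g+d\phi^2$ satisfies
\[
\cS_\mu(g')\ge\tfrac12v^2+\sigma|d\log W|_{g'}^2,\qquad \mu=e^{-\log W}dV_{g'},\qquad |dz|_{g'}\le1/\xi'(z).
\]

Now write $\omega$ for $\omega(z)$, and put $\tilde g=e^{2\omega}g'$ and $\tilde\mu=W^{-1}e^{-(m-1)\omega}dV_{\tilde g}$. With norms taken in $g'$, the conformal change formula gives
\begin{align*}
e^{2\omega}\cS_{\tilde\mu}(\tilde g)&=\cS_\mu(g')-2\langle d\omega,d\log W\rangle-(m-1)|d\omega|^2\\
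&\ge\tfrac12v^2-(m+1/\sigma)|d\omega|^2\ge e^{2\omega}.
\end{align*}
Finally, $|dz|_{\tilde g}\le1$ and $z$ is proper, so $\tilde g$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\Lambda_\gamma(g)>0$ for some $\gamma>\gamma_m$, and take $\tilde g$ and $\tilde\mu$ from Proposition~\ref{prop:convert}. The inequality $\cS_{\tilde\mu}(\tilde g)\ge1$ lifts to every covering. By Lemma~\ref{lem:ground}(ii), every Riemannian covering of $(M,\tilde g)$ has $\lambda\ge1$. Definition~\ref{def:weak} with $\varepsilon<1/c_m$ then contradicts Theorem~\ref{thm:B}.

If $\scal_g\ge-\kappa$, then $\Lambda_{\gamma_m}(g)\le\Lambda_{\gamma_m+\delta}(g)+\delta\kappa\le\delta\kappa$ for every $\delta>0$. This gives the endpoint, as in \cite[Theorem~D]{Liu26}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We show that $\mathcal M=M_1\#M_2$ is weakly area enlargeable. Let $U\subset M_1$ be an open coordinate ball that contains the closed ball used for the connected sum. Choose a smooth map $F:\mathcal M\to M_1$ with the following properties. It sends the side of $M_2$ and the rest of $\overline U$ to one point. It maps $M_1\setminus\overline U$ diffeomorphically onto the complement of this point, preserving orientation. It is the identity outside a slightly larger ball.

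Given a metric $g$ on $\mathcal M$, choose a metric $g_1$ on $M_1$ that equals $g$ outside $U$. By compactness, $F^*g_1\le\kappa g$ for some constant $\kappa$. Let $\widehat M_1$ and $f$ be as in Definition~\ref{def:weak} for $g_1$ and $\varepsilon$. Pull the covering back along $F$, and let $\widehat F:\widehat{\mathcal M}\to\widehat M_1$ be the lifted map. It is proper over $M_1\setminus U$, and its differential vanishes elsewhere. Hence $f\circ\widehat F$ is locally constant at infinity. It has the same degree as $f$ and satisfies $\|\Lambda^2d(f\circ\widehat F)\|\le\kappa\varepsilon$. As $\varepsilon$ and $g$ were arbitrary, Theorem~\ref{thm:A} applies to $\mathcal M$.
\end{proof}

\end{document}
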